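# Torus actions on associated varieties of simple vertex algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

The associated variety of a vertex algebra $V$ is the reduced spectrum $X_V$ of Zhu's Poisson algebra $R_V=V/C_2(V)$ (cf. [Ar]). We call $V$ *conical* if it is finitely strongly generated and graded as $V=\bigoplus_{n\ge0}V_n$ with $V_0=\mathbb C\mathbf 1$. Arakawa and Moreau conjectured in [AM1, Conjecture 1] that $X_V$ is equidimensional for every simple conical vertex operator algebra (VOA), and irreducible if it has finitely many symplectic leaves.

The evidence comes from families in which $X_V$ can be computed (cf. [AM1], [AM2], [SYZ], [X]), and from Riesen's description of $X_{V^G}$ for finite groups $G$ [R]. For general $V$, Dong, Gao, Ren and Zhu [DGRZ] attached a filtration of $V$ to each point of $X_V$ and showed that it is separated when $V$ is simple. These works do not compare the dimensions of two components of a general $X_V$.

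**We do not prove the full conjecture.** If a torus $T$ acts on $V$ and $Z$ is an irreducible component of $X_V$, then
$$\dim Z=\dim(\text{general $T$-orbit in }Z)+\operatorname{tr.deg}\mathbb C(Z)^T .$$
We prove that the first summand does not depend on $Z$, for every simple conical vertex algebra and every torus. The same statement for the second summand remains open.

Let $T$ act on $V$ by grading-preserving automorphisms. Write $V=\bigoplus_\lambda V^\lambda$, and call the characters $\lambda$ *charges*. Let $\Lambda$ be the lattice generated by the charges of $V$, and let $N\subset\Lambda_{\mathbb R}$ be the span of the charges of $\mathbb C[X_V]$.

**Theorem 0.1.** *Let $V$ be a simple conical vertex algebra.*

1. *For every irreducible component $Z$ of $X_V$, the charges of $\mathbb C[Z]$ span $N$. So a general $T$-orbit in $Z$ has dimension $\dim N$.*
2. *At every $T$-fixed point of $X_V$, the charges of the cotangent space generate $N$ as a convex cone.*

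No conformal vector is assumed, and the action need not be inner. The space $N$ also has a description in terms of conformal weights. Set
$$h(\lambda)=\min\{n\mid V^\lambda_n\ne0\},$$
and fix a Euclidean norm on $\Lambda_{\mathbb R}$.

**Theorem 0.2.** *Let $V$ be a simple, conical, self-contragredient VOA, and let $T$ fix the conformal vector. There are a positive semidefinite quadratic form $Q$ on $\Lambda_{\mathbb R}$ and a constant $C$ such that*
$$\tfrac12Q(\lambda)\le h(\lambda)\le\tfrac12Q(\lambda)+C|\lambda|\qquad(\lambda\in\Lambda).$$
*The radical of $Q$ is $N$.*

For enveloping algebras, Gabber's equidimensionality theorem [G] applies to all prime quotients. In Section 2 we show that its analogue for VOAs is false. The same example shows that simplicity in Theorem 0.1 cannot be weakened to the absence of zero divisors.

## 1. Associated varieties and Li's filtration

In this section we fix notation and recall two known results.

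Let $V$ be conical, with $Y(a,z)=\sum a_mz^{-m-1}$ and translation operator $\partial$. Choose strong generators $a^1,\dots,a^d$, where $a^i$ has weight $\Delta_i\ge1$ and charge $\lambda_i$. Set $D=\max\Delta_i$. Let $\bar a^i$ be the image of $a^i$ in $R_V$, and $x_i$ its image in $\mathbb C[X_V]$. Thus $N$ is spanned by the $\lambda_i$ with $x_i\neq0$.

We regard a point $p\in X_V$ as a linear functional on $V$. It satisfies
$$p(\mathbf 1)=1,\qquad p(a_{-1}b)=p(a)p(b),\qquad p(a_{-k}b)=0\quad(k\ge2).$$
The projection $\varepsilon$ onto $V_0=\mathbb C$ is such a point.

Let $F^j$ be Li's decreasing filtration of $V$ [Li]. Then $F^1=C_2(V)$, and $\operatorname{gr}V=\bigoplus F^j/F^{j+1}$ is a commutative differential algebra generated by $R_V$, with product induced by $a_{-1}b$. The filtration is finite on each $V_n$. Consequently $F^j$ is spanned by the monomials
$$a^{i_1}_{-1-k_1}\cdots a^{i_r}_{-1-k_r}\mathbf 1,\qquad k_s\ge0, \tag{1.1}$$
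whose *order* $\sum k_s$ is at least $j$.

A *word* is an operator $a^{i_1}_{m_1}\cdots a^{i_r}_{m_r}$ with $m_s\in\mathbb Z$. Its *size* is $\sum\Delta_{i_s}$. The field of (1.1) is a normally ordered product of derivatives of the fields $Y(a^{i_s},z)$. This gives the following lemma.

**Lemma 1.1.** *Let $v\in V_n$. On any given vector, a mode of $v$ acts as a finite linear combination of words of size at most $n$. If $v\in C_2(V)$, words of size less than $n$ suffice.*

Let $[y^M]$ be the differential ideal generated by $y^M$ in $\mathbb C[y,y',y'',\dots]$. Levi [Le] proved that the quotient is spanned by the monomials $\prod_k(y^{(k)})^{e_k}$ with $e_k+e_{k+1}<M$ for all $k$.

**Lemma 1.2.** *A monomial of degree $e$ which is not in $[y^M]$ has total derivative order at least $e^2/2M-e$.*

*Proof.* The ideal is homogeneous for both degree and order, so it suffices to consider Levi's monomials. If $k_1\le\dots\le k_e$ are the orders of the factors, then $k_s\ge\lfloor(s-1)/M\rfloor\ge s/M-1$. Now sum over $s$. $\Box$

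## 2. Lattice construction of non-equidimensional associated varieties

In this section we construct the example announced in the Introduction.

Let $L=\mathbb Zc+\mathbb Zd$, with $\langle c,c\rangle=\langle d,d\rangle=0$ and $\langle c,d\rangle=1$. Let $V_L$ be the lattice vertex algebra and $M(1)$ its Heisenberg subalgebra. We use the subalgebra $\Pi=\bigoplus_{n\in\mathbb Z}M(1)e^{nc}$ studied in [BDT]. For the conformal vector $\omega=c(-1)d(-1)\mathbf 1-d(-2)\mathbf 1$, the vector $e^{nc}$ has weight $n$.

For $s\ge1$, regard $B=\mathbb C[y_1,\dots,y_s]=\bigoplus B_n$ as a commutative vertex algebra with zero derivation. Set
$$U_s=\bigoplus_{n\ge0}M(1)e^{nc}\otimes B_n\subset V_L\otimes B .$$

**Proposition 2.1.** *$U_s$ is a conical VOA in which $Y(u,z)v\ne0$ for all nonzero $u,v$. Its associated variety has two irreducible components, of dimensions $2$ and $s+1$. The torus which defines the grading by $n$ acts trivially on the first and nontrivially on the second.*

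*Proof.* The vector $\omega\otimes1$ is conformal. Since $(e^c)_{-1}e^{nc}=e^{(n+1)c}$, the algebra is strongly generated by $c$, $d$ and the vectors $u_j=e^c\otimes y_j$, all of weight one.

Evaluation at $y\in\mathbb C^s$ is a homomorphism $\mathrm{ev}_y:U_s\to\Pi\subset V_L$. Given nonzero $u,v$, choose $y$ at which neither vanishes. The simple vertex algebra $V_L$ has no zero divisors (cf. [LL, Section 4.5]). Hence $Y(u,z)v\neq0$.

From $\partial u_j=c(-1)u_j$ we get $\bar c\,\bar u_j=0$. So $X_{U_s}\subset\mathbb C^{s+2}$ lies in the union of
$$Z_1=\{u_1=\dots=u_s=0\}\quad\text{and}\quad Z_2=\{c=0\}.$$
It contains $Z_1$, because $M(1)$ is a quotient of $U_s$.

The standard grading of $\Pi$ is nonnegative, with degree zero part $\mathbb C[e^{\pm c}]$. Projecting onto this part and setting $e^c=1$ defines a point $q\in X_\Pi$. Since $c(0)=0$ on $\Pi$, the operator $c(1)$ is a locally nilpotent derivation of $\Pi$. It kills $c$ and $e^c$, and sends $d$ to $\mathbf 1$. Therefore $q\circ e^{tc(1)}\circ\mathrm{ev}_y$ is the point with coordinates $(c,d,u)=(0,t,y)$. This shows that $Z_2\subset X_{U_s}$. $\Box$

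## 3. Order of vanishing at a point of $X_V$

From now on $V$ is simple and conical. In this section we show that a nonzero vector of weight $n$ vanishes to order $O(n)$ at every point of $X_V$.

**Lemma 3.1.** *Let $0\ne u\in V_n$. There is a word $w=a^{i_1}_{m_1}\cdots a^{i_r}_{m_r}$ with $wu\in\mathbb C^\times\mathbf 1$ and the following properties.*

1. *The integers $n_s=m_s+1-\Delta_{i_s}$ are positive, and $\sum n_s=n$.*
2. *If $(\bar a^i)^M=0$ in $R_V$, and $a^i$ occurs $e$ times in $w$, then $e^2\le2Mn$.*

*Proof.* The ideal generated by $u$ is spanned by the vectors $\partial^kwu$, with $w$ a word, and it contains $\mathbf 1$. Since $\varepsilon\circ\partial=0$, some word satisfies $\varepsilon(wu)\neq0$. Choose such a word $w$ of least size $t$.

The commutator of a mode of $a^i$ and a mode of $a^j$ is a sum of modes of vectors of weight less than $\Delta_i+\Delta_j$. By Lemma 1.1 and the minimality of $t$, the value $\varepsilon(w'u)$ for a word $w'$ of size $t$ does not depend on the order of its letters. It therefore defines a linear functional $\Phi$ on the polynomials of size $t$ in commuting variables $\xi_{i,m}$.

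For $m<\Delta_i$ we have $\varepsilon\circ a^i_m=0$. Indeed, this mode raises the weight unless $m=\Delta_i-1$, and in that case it kills $\mathbf 1$. Moving such a letter to the left, we see that $\Phi$ vanishes on every monomial containing it. This proves (1).

Suppose that $(\bar a^i)^M=0$. Then $v=(a^i_{-1})^M\mathbf 1$ lies in $C_2(V)$. By Lemma 1.1, $\varepsilon(w'v_ju)=0$ for all $j$ and all words $w'$ of size $t-M\Delta_i$. But $Y(v,z)$ is the normally ordered $M$-th power of $Y(a^i,z)$. So $\Phi$ vanishes on the ideal generated by the coefficients of
$$\Big(\sum_{k\ge0}\xi_{i,\Delta_i+k}\,z^{-k}\Big)^M .$$
Under the substitution $\xi_{i,\Delta_i+k}=y^{(k)}/k!$, these coefficients generate $[y^M]$. Lemma 1.2 now gives $\sum_{i_s=i}(n_s-1)\ge e^2/2M-e$, and (2) follows. $\Box$

Fix $p\in X_V$. For $n\in\mathbb Z$, let $J^n$ be the span of the vectors
$$c^1_{-1-k_1}\cdots c^r_{-1-k_r}v,\qquad c^s\in\ker p,\quad v\in V,\quad r,k_s\ge0,\quad \sum(2k_s+1)\ge n. \tag{3.1}$$
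Then $J^n=V$ for $n\le0$, and $p(J^1)=0$. Replacing $b$ by $b-p(b)\mathbf 1$ changes only the mode $b_{-1}$, and changes it by a scalar. Hence
$$(b_{-1}-p(b))J^n\subset J^{n+1}\quad(b\in V),\qquad F^j\subset J^{2j}. \tag{3.2}$$

**Lemma 3.2.** *For $b\in V$ and $m\ge0$ we have $b_mJ^n\subset J^{n-2m-1}$.*

*Proof.* We use induction on $r$ in (3.1). The case $r=0$ is trivial. Write the vector as $c_{-1-k}v'$, where $v'\in J^{n'}$ has $r-1$ factors and $n'=n-2k-1$. Then
$$b_mc_{-1-k}v'=c_{-1-k}b_mv'+\sum_{j=0}^m\binom mj(b_jc)_{l}\,v',\qquad l=m-1-k-j .$$
The first term lies in $J^{n-2m-1}$ by induction.

If $l\ne-1$, then $(b_jc)_lv'\in J^{n'-2l-1}=J^{n-2m+2j}$. This holds by induction for $l\ge0$, and by the definition of the filtration for $l\le-2$. If $l=-1$, then $k\le m$, and the term lies in $J^{n'}\subset J^{n-2m-1}$. $\Box$

**Proposition 3.3.** *Set $\kappa=2D+1$. For every $p\in X_V$ and every $n\ge0$,*
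$$V_n\cap J^{\kappa n+1}=0 .$$

*Proof.* Let $0\neq u\in V_n$, and choose $w$ as in Lemma 3.1. Since $m_s=n_s+\Delta_{i_s}-1\le Dn_s$, we have $\sum(2m_s+1)\le\kappa n$. If $u\in J^{\kappa n+1}$, then Lemma 3.2 gives $\mathbf 1\in J^1\subset\ker p$, a contradiction. $\Box$

**Remark 3.4.** The filtration $J$ is an elementary variant of the one in [DGRZ], and Proposition 3.3 is a linear bound for its separatedness. It is an analogue of Izumi's inequality in local algebra [I].

## 4. Torus actions on the components of $X_V$

In this section we prove Theorem 0.1 by comparing the linear bound of Proposition 3.3 with the quadratic bound of Lemma 1.2.

**Proposition 4.1.** *Let $\chi:\Lambda_{\mathbb R}\to\mathbb R$ be linear, and let $p\in X_V$. Assume that*

- *$x_i(p)=0$ whenever $\chi(\lambda_i)\ne0$;*
- *$x_i$ vanishes on a neighbourhood of $p$ whenever $\chi(\lambda_i)>0$.*

*Then $\chi(N)=0$, and there is a constant $C$ such that*
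$$V_n^\lambda\ne0\ \Longrightarrow\ \chi(\lambda)^2\le Cn. \tag{4.1}$$

*Proof.* Set $I=\{i\mid\chi(\lambda_i)>0\}$ and $V[s]=\bigoplus_{\chi(\lambda)=s}V^\lambda$.

We first prove (4.1) for $s=\chi(\lambda)>0$. We may assume that $I\neq\emptyset$, since otherwise $V[s]=0$. The annihilator of $\{x_i\mid i\in I\}$ in $\mathbb C[X_V]$ is $T$-stable and does not vanish at $p$. So it contains a function $f$ of some charge $\mu$ with $f(p)\ne0$. Some monomial in the $x_i$ of charge $\mu$ is then nonzero at $p$, and the first assumption gives $\chi(\mu)=0$.

Lift $f$ to $b\in V^\mu$. There is an $M$ with $(\bar b\,\bar a^i)^M=0$ in $R_V$ for all $i\in I$. Thus $(\bar a^i)^M=0$ in the differential algebra $A=(\operatorname{gr}V)[\bar b^{-1}]$.

Let $\gamma^{-1}=\sum_{i\in I}\chi(\lambda_i)$. Every monomial in $\operatorname{gr}V[s]$ has degree $e\ge\gamma s$ in the derivatives of some $\bar a^i$, $i\in I$. Assume that $\gamma s\ge4M$, so that $e^2/2M-e\ge e^2/4M$. Set
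$$\ell=\lceil\gamma^2s^2/4M\rceil .$$
By Lemma 1.2, every such monomial of order less than $\ell$ is zero in $A$.

It follows that, for $j<\ell$, each vector in $V[s]\cap F^j$ is sent into $V[s]\cap F^{j+1}$ by some power of $b_{-1}$. So for $u\in V[s]$ and large $K$ we have
$$b_{-1}^Ku\in F^\ell\subset J^{2\ell}.$$
By (3.2), the operator $b_{-1}$ acts on $V/J^{2\ell}$ as the nonzero scalar $p(b)$ plus a nilpotent operator. Hence $u\in J^{2\ell}$.

If $0\ne u\in V_n$, Proposition 3.3 gives $2\ell\le\kappa n$. This is (4.1) for $\gamma s\ge4M$. For the remaining $s>0$ we have $n\ge1$, and we enlarge $C$.

For $i\in I$, the vector $(a^i_{-1})^e\mathbf 1$ has weight $e\Delta_i$ and charge $e\lambda_i$. By what we have proved, it is zero for large $e$. Thus $\bar a^i$ is nilpotent in $R_V$ itself.

Now let $0\neq u\in V^\lambda_n$ with $\chi(\lambda)<0$. The word $w$ of Lemma 3.1 has total charge $-\lambda$. By part (2) of that lemma, each $a^i$ with $i\in I$ occurs $O(\sqrt n)$ times in $w$. Hence $-\chi(\lambda)=O(\sqrt n)$, which completes the proof of (4.1).

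Finally, (4.1) shows that $\bar a^i$ is nilpotent whenever $\chi(\lambda_i)\ne0$. So $\chi(N)=0$. $\Box$

*Proof of Theorem 0.1.* (1) The charges of $\mathbb C[Z]$ span a subspace $N_Z\subset N$, and $\dim N_Z$ is the dimension of a general orbit in $Z$. Choose $p\in Z$ lying on no other component. Every $\chi$ with $\chi(N_Z)=0$ satisfies the assumptions of Proposition 4.1 at $p$. Hence $\chi(N)=0$, and $N_Z=N$.

(2) Let $p$ be a fixed point, with maximal ideal $\mathfrak m\subset\mathbb C[X_V]$. The charges of $\mathfrak m/\mathfrak m^2$ generate a polyhedral cone in $N$. If this cone is not $N$, there is a $\chi$ which is nonpositive on it and nonzero on $N$.

Then $\chi$ is nonpositive on all charges of $\mathbb C[X_V]/\mathfrak m^k$, for every $k$. So $\chi(\lambda_i)>0$ implies $x_i\in\bigcap_k\mathfrak m^k$. By Krull's intersection theorem, such an $x_i$ vanishes near $p$. Proposition 4.1 gives $\chi(N)=0$, a contradiction. $\Box$

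**Corollary 4.2.** *Let $V$ be simple and conical.*

1. *If a connected reductive group $G$ acts on $V$ preserving the grading, then the identity component of the kernel of its action on $Z$ is the same for all components $Z$ of $X_V$.*
2. *If a simple Lie subalgebra $\mathfrak g\subset V_1$ acts trivially on one component, then it generates an integrable affine vertex algebra.*
3. *Suppose that $\operatorname{Lie}T$ acts by the modes $v_0$ of $T$-invariant vectors $v\in V_1$. Then every component has generic Poisson rank at least $2\dim N$. In particular, $X_V$ is equidimensional if $\dim X_V\le2\dim N$.*

*Proof.* (1) Take for $T$ a maximal torus of $G$. A closed connected normal subgroup $K$ is generated by the conjugates of $(K\cap T)^\circ$. For the kernel on $Z$, this subtorus is determined by $N_Z=N$.

(2) For a maximal torus of the simply connected group of $\mathfrak g$ we have $N=0$. Applying (4.1) at the point $\varepsilon$, we get $(e_\theta)_{-1}^M\mathbf 1=0$ for a highest root vector $e_\theta$ and large $M$. This is the integrability condition.

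(3) The components are Poisson subvarieties. The functions $\bar v$ Poisson commute. At a general point of a component, their Hamiltonian vector fields span an isotropic subspace of dimension $\dim N$ in the tangent space of the symplectic leaf. $\Box$

**Remark 4.3.** Statement (2) was proved by Dong and Mason [DM] for $C_2$-cofinite VOAs. The case of a trivial action on the whole of $X_V$ is in [ADS].

## 5. Lowest weights of the charged subspaces

In this section we prove Theorem 0.2, and we keep its assumptions. The invariant bilinear form with $(\mathbf 1,\mathbf 1)=1$ is unique, hence $T$-invariant. It pairs $V^\lambda_n$ nondegenerately with $V_n^{-\lambda}$, so $h(-\lambda)=h(\lambda)$.

**Lemma 5.1.** *Every $\lambda\in\Lambda$ is a charge of $V$, and*
$$h(\lambda+\mu)+h(\lambda-\mu)\le2h(\lambda)+2h(\mu). \tag{5.1}$$

*Proof.* Let $\lambda,\mu$ be charges, and set $m=h(\lambda)$, $n=h(\mu)$. Choose $u\in V^\lambda_m$ and $u'\in V^{-\lambda}_m$ with $(u',u)=1$. The spaces $V_n^{\pm\mu}$ are killed by $L(1)$. So we can also choose $v\in V_n^\mu$ and $v'\in V_n^{-\mu}$ with $v'_{2n-1}v=\mathbf 1$. By locality,
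$$P(z,w)=(z-w)^{2n}\big(u',Y(v',z)Y(v,w)u\big)=(z-w)^{2n}\big(u',Y(v,w)Y(v',z)u\big)$$
is a homogeneous Laurent polynomial of degree zero. It is nonzero, because $P(w,w)=1$.

In particular $\lambda\pm\mu$ are charges, so the charges form a group. By the first expression, each exponent of $w$ in $P$ is at least $h(\lambda+\mu)-m-n$. By the second, each exponent of $z$ is at least $h(\lambda-\mu)-m-n$. The two exponents of a monomial add up to zero, which gives (5.1). $\Box$

We also need an inequality for products of many fields. Let $b^1,\dots,b^r$ be generators, with repetitions allowed, such that $Y(b^1,z_1)\cdots Y(b^r,z_r)\mathbf 1\ne0$. By locality, the product over any subset $I\subset\{1,\dots,r\}$, applied to $\mathbf 1$, is nonzero as well. Let $\nu(I)$ be the least total degree in the $z_i$ which occurs in it. The coefficients of that degree have weight $\nu(I)+\sum_{i\in I}\operatorname{wt}b^i$. Let $\bar\nu_m$ be the average of $\nu(I)$ over the subsets with $m$ elements.

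**Lemma 5.2.** *For $2\le m\le r$ we have*
$$\bar\nu_m\le\frac{m(m-1)}{r(r-1)}\,\bar\nu_r .$$

*Proof.* Let $|I|=m\ge3$. Apply a linear functional to the part of degree $\nu(I)$ of the product over $I$, so that the result is nonzero. Multiply it by $\prod_{i<j}(z_i-z_j)^{2D}$, taken over pairs in $I$. By locality we obtain a nonzero homogeneous polynomial $P$ of degree
$$\delta=\nu(I)+Dm(m-1).$$
The operator $\sum\partial_{z_i}$ acts on the product as $\partial$, and there are no coefficients of lower weight. So $\sum\partial_{z_i}P=0$. Placing $b^i$ first shows that the degree of $P$ in $z_i$ is at most
$$d_i=\nu(I)-\nu(I\setminus i)+2D(m-1).$$

The polynomials of degree at most $d_i$ in each $z_i$ form a finite-dimensional $\mathfrak{sl}_2$-module with lowering operator $\sum\partial_{z_i}$. In it, $P$ is a lowest weight vector of weight $2\delta-\sum d_i$. This weight is nonpositive, that is,
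$$\sum_{i\in I}\nu(I\setminus i)\le(m-2)\,\nu(I).$$
Averaging gives $m\bar\nu_{m-1}\le(m-2)\bar\nu_m$. Hence $\bar\nu_m/m(m-1)$ is nondecreasing in $m$. $\Box$

**Remark 5.3.** The $\mathfrak{sl}_2$ argument is that of [DGRZ, Lemma 3.2]. Related inequalities for orders of vanishing along diagonals appear in [KM] and [WW].

*Proof of Theorem 0.2.* **The form $Q$.** By (5.1), $h(2\lambda)\le4h(\lambda)$. So the decreasing limit
$$Q(\lambda)=2\lim_{k\to\infty}4^{-k}h(2^k\lambda)$$
exists, and $0\le Q\le2h$. The function $Q$ satisfies (5.1) and $Q(2\lambda)=4Q(\lambda)$. Applying (5.1) to the pair $\lambda+\mu$, $\lambda-\mu$ gives the opposite inequality. Thus $Q$ satisfies the parallelogram law, and it extends to a positive semidefinite form on $\Lambda_{\mathbb R}$.

**The radical.** If $x_i\ne0$, then
$$h(t\lambda_i)\le|t|\Delta_i\qquad(t\in\mathbb Z). \tag{5.2}$$
So $Q(\lambda_i)=0$, and $N$ lies in the radical. Conversely, let $\chi(N)=0$. Proposition 4.1 at the point $\varepsilon$ gives $\chi^2\le Ch$, and therefore $\chi^2\le CQ/2$. So $\chi$ vanishes on the radical. Hence the radical is $N$.

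**The error term.** The function $E=h-Q/2$ is even and nonnegative, and it satisfies (5.1). Dropping a term in (5.1), and summing second differences, we obtain
$$E(\lambda+\mu)\le2E(\lambda)+2E(\mu),\qquad E(t\lambda)\le t^2E(\lambda). \tag{5.3}$$
The charges in (5.2) generate a subgroup of finite index in $\Lambda\cap N$. Therefore
$$E(\mu)=O(|\mu|^2)\ \text{ on }\Lambda,\qquad E(\mu)=O(|\mu|)\ \text{ on }\Lambda\cap N. \tag{5.4}$$

By (5.3), it remains to prove that $E(t\beta)=O(t)$ for $t\geq1$ and fixed $\beta\in\Lambda\setminus N$. The constants below depend only on $V$, $T$ and $\beta$.

For $n\ge1$, choose a nonzero monomial in $\operatorname{gr}V$ of least weight $h_n$ among those whose charge lies in $n\beta+N$. Then
$$h_n\le h(n\beta)=\tfrac12n^2Q(\beta)+E(n\beta)=O(n^2).$$
No factor has its charge in $N$, since removing it would lower the weight. So all generators which occur are nilpotent in $R_V$. By Lemma 1.2, each occurs $O(\sqrt{h_n})$ times. Since $\beta\notin N$, the number $r$ of factors satisfies
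$$c_1n\le r\le c_2n$$
for some constants $c_1,c_2>0$.

Let $b^1,\dots,b^r$ be the corresponding generators. The product of their fields on $\mathbf 1$ has a nonzero coefficient of weight $h_n$, so $\bar\nu_r\le h_n$. Write $\lambda_I$ for the total charge of a subset $I$, and $\lambda_*\in n\beta+N$ for that of the whole set.

Fix $t$, take $n$ to be a large power of $2$, and set $m=\lceil tr/n\rceil+1$. Then $2\le m\le r$, $m=O(t)$ and $|mn/r-t|\le2/c_1$. We write $\langle\,\cdot\,\rangle$ for the average over subsets with $m$ elements. Lemma 5.2 gives
$$\langle h(\lambda_I)\rangle\le\bar\nu_m+Dm\le\frac{m^2}{r^2}\Big(\tfrac12n^2Q(\beta)+E(n\beta)\Big)+Dm .$$
On the other hand, $\langle\lambda_I\rangle=\frac mr\lambda_*$. Since $Q$ is convex with radical $N$,
$$\langle Q(\lambda_I)\rangle\ge\frac{m^2}{r^2}\,n^2Q(\beta).$$
By the definition of $Q$, we have $E(n\beta)/n^2\to0$ along the powers of $2$. So for $n$ large enough, $\langle E(\lambda_I)\rangle\le1+Dm$.

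The variance bound for sampling without replacement gives
$$\Big\langle\big|\lambda_I-\tfrac mr\lambda_*\big|^2\Big\rangle\le m\max_i|\lambda_i|^2 .$$
Both averaged quantities are nonnegative. Hence there is a subset $I$ with
$$E(\lambda_I)=O(t),\qquad\big|\lambda_I-\tfrac mr\lambda_*\big|=O(\sqrt t).$$

The vector $t\beta-\lambda_I$ has length $O(t)$, and its image modulo $N$ has length $O(\sqrt t)$. Using a fixed complement of $\Lambda\cap N$ in $\Lambda$, we can write
$$t\beta=\lambda_I+\mu+\mu',\qquad|\mu|=O(\sqrt t),\qquad\mu'\in\Lambda\cap N,\quad|\mu'|=O(t).$$
Now (5.3) and (5.4) give $E(t\beta)=O(t)$. $\Box$

**Remark 5.4.** The linear error term is best possible. For the rank two Heisenberg VOA with $T=SO(2)$ we have $h(n)=|n|$ and $Q=0$.

Let $S$ be a nondegenerate even form on $\Lambda$, of any signature, and let $V_{\Lambda,S}$ be its lattice vertex algebra. Consider the conformal subalgebra
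$$V^{(S)}=\bigoplus_{\lambda\in\Lambda}V^\lambda\otimes M(1)e^\lambda\subset V\otimes V_{\Lambda,S}.$$
Diagonal subalgebras of this kind, with odd lattices of rank one and either sign, underlie the Kazama–Suzuki construction and its inverse (cf. [FST], [A]).

**Corollary 5.5.** *The weights of $V^{(S)}$ are bounded below if and only if $Q+S$ is positive semidefinite. In that case they are nonnegative.*

*Proof.* The lowest weight in the summand indexed by $\lambda$ is $\frac12(Q+S)(\lambda)+E(\lambda)$, and $0\le E(\lambda)\le C|\lambda|$. $\Box$
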